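# A short proof of the KdV approximation of the Gross–Pitaevskii equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Béthuel, Gravejat, Saut and Smets proved an error estimate for the Korteweg–de Vries approximation of the one-dimensional Gross–Pitaevskii equation. Their proof uses eight invariants of the integrable Gross–Pitaevskii flow. We prove a stronger statement with one modulated energy identity and one application of Gronwall's lemma. We use only conservation of energy and the local conservation laws for mass and momentum, and we never estimate the Gross–Pitaevskii solution beyond the energy norm.

## 1. Introduction

### 1.1 The theorem

Consider the Gross–Pitaevskii equation

$$
i\Psi_t+\Psi_{yy}=(|\Psi|^2-1)\Psi,\qquad (y,t)\in\mathbb R^2, \tag{GP}
$$

with energy

$$
E(\Psi)=\frac12\int|\Psi_y|^2\,dy+\frac14\int(1-|\Psi|^2)^2\,dy .
$$

For $\varepsilon>0$, introduce the slow variables

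$$
x=\varepsilon(y+\sqrt2\,t),\qquad \tau=\frac{\varepsilon^3t}{2\sqrt2}.
$$

When $\Psi$ does not vanish, write $\Psi=\sqrt\rho\,e^{i\varphi}$ and define functions $N,\Theta,W$ of $(x,\tau)$ by

$$
\rho=1-\frac{\varepsilon^2}{6}N,\qquad \varphi=\frac{\varepsilon}{6\sqrt2}\Theta,\qquad W=\Theta_x .
$$

Let $N^0,W^0$ be the values of $N,W$ at $\tau=0$. We write $\|\cdot\|$ for the norm of $L^2(\mathbb R)$. Kuznetsov and Zakharov [12] showed formally that left-going waves are described by

$$
u_\tau+u_{xxx}+uu_x=0. \tag{KdV}
$$

The main theorem of [2] (Theorem 3 in the arXiv version) makes this quantitative.

**Theorem A (Béthuel–Gravejat–Saut–Smets).** *For every $K_0>0$ there are $\varepsilon_0,K_1>0$ with the following property. Let $0<\varepsilon\le\varepsilon_0$. Let $\Psi$ solve (GP) with a finite-energy datum $\Psi_0$ such that $\partial_y\Psi_0\in H^3$ and*

$$
\|N^0\|_{H^3}+\varepsilon\|\partial_x^4N^0\|+\|W^0\|_{H^3}\le K_0 .
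$$

*Let $\mathcal N$ and $\mathcal M$ solve (KdV) with data $N^0$ and $W^0$ respectively. Then, for all $\tau\in\mathbb R$,*

$$
\|\mathcal N(\tau)-N(\tau)\|+\|\mathcal M(\tau)-W(\tau)\|
\le K_1\bigl(\varepsilon+\|N^0-W^0\|_{H^3}\bigr)e^{K_1|\tau|}.
$$

### 1.2 Previous work

The proof in [2] treats $\partial_x^3(N-W)$ as a source term in $L^2$, so it needs $H^3$ bounds on $N$ and $W$ that are uniform in $\varepsilon$ and $\tau$. To obtain them, the authors compute nine Zakharov–Shabat densities and renormalize them into four energies and four momenta. They then prove that these are conserved, expand them in $\varepsilon$, establish their coercivity, and match them with the KdV invariants. This occupies most of that paper.

The other closely related results are the following.

- The sequel [3, Theorem 2] gives an error of order $\varepsilon^2+\|N^0-W^0\|_{H^m}$ in $H^m$, for data bounded in $H^{m+5}$. It also rests on high-order Sobolev bounds for (GP).
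- Chiron and Rousset [8] prove convergence in the energy space, for general nonlinearities and without integrability. They argue by compactness and obtain no rate.
- Chiron [7] and Benzoni-Gavage and Chiron [1] prove error bounds for smooth solutions of general nonlinear Schrödinger and Euler–Korteweg equations.
- Schneider and Thorin [14] give a recent direct energy proof. Given a KdV solution in $C([0,T];H^{m+5})$ with $m\ge2$, they construct solutions of (GP) that follow it with relative error $O(\varepsilon^2)$. Their lowest-order energy inequality loses derivatives [14, §3.1], and they close the argument with higher-order energies.
- Wegner [15] extends the approximation to the NLS and KdV hierarchies.

To my knowledge, every previous proof of a convergence rate propagates higher regularity of the Gross–Pitaevskii solution uniformly in $\varepsilon$.

### 1.3 What is new

We show that this step is unnecessary. We prove the following weak–strong stability estimate.

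**Theorem 1.** *For every $K>0$ there are $\varepsilon_0,C>0$ with the following property. Let $0<\varepsilon\le\varepsilon_0$, let $\Psi$ be any solution of (GP) with $E(\Psi)\le K\varepsilon^3$, and let $u$ be any real solution of (KdV) with $\|u(0)\|_{H^3}\le K$. Then $\Psi$ never vanishes, and*

$$
d(\tau):=\|N(\tau)-u(\tau)\|+\|W(\tau)-u(\tau)\|+\varepsilon\|N_x(\tau)\|
$$

*satisfies*

$$
d(\tau)\le C\bigl(d(0)+\varepsilon\bigr)e^{C|\tau|}\qquad\text{for all }\tau\in\mathbb R .
$$

Theorem A follows by taking $u=\mathcal N$ and $u=\mathcal M$ (Section 4). It comes out in a stronger form: the hypothesis on $\partial_x^4N^0$ is not needed, and $\|N^0-W^0\|_{H^3}$ is replaced by $\|N^0-W^0\|_{L^2}$.

The proof tests the mass and momentum laws against a smoothed KdV solution, so that all derivatives fall on that solution. The only nonlinear terms in these laws are the two parts of the energy density, which is why the estimate closes in the energy norm. There are no higher invariants or higher-order estimates for (GP), and no bootstrap or compactness argument.

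The relative entropy, or modulated energy, method is classical; see Dafermos [9] and Brenier [6]. Lin and Zhang [13] used it for the semiclassical limit of (GP), and Han-Kwan [11] used it, with correctors, to derive KdV from the Vlasov–Poisson system. Trading a space derivative of the counter-propagating wave for $\varepsilon^2$ times a time derivative is a device already present in [2, 3]. Smoothing at an $\varepsilon$-dependent scale is in the spirit of Bona and Smith [5]. The new ingredient is the exact identity (14) below, which holds for finite-energy solutions.

### 1.4 Results quoted without proof

We use two classical well-posedness results, both of which are also inputs to [2]. Throughout, "solution" refers to the solutions they provide.

**(F1)** (Zhidkov [16]; see also Gérard [10] and [4].) Every $\Psi_0\in H^1_{\rm loc}(\mathbb R)$ of finite energy is bounded. Equation (GP) has a unique solution with datum $\Psi_0$ such that $\Psi-\Psi_0\in C(\mathbb R;H^1)$, and its energy is constant in time.

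**(F2)** (Bona–Smith [5].) For a real datum with $\|u(0)\|_{H^3}\le K$, equation (KdV) has a unique solution $u\in C(\mathbb R;H^3)\cap C^1(\mathbb R;L^2)$. Moreover, $\sup_\tau\|u(\tau)\|_{H^3}$ is bounded by a constant depending only on $K$.

In Sections 2 and 3 we assume the hypotheses of Theorem 1, with $\varepsilon_0\le1$. The letter $C$ denotes constants depending only on $K$.

## 2. Energy, mass and momentum

This section recalls standard facts and writes them in the slow variables.

**No vacuum.** Fix $t$, and let $\rho=|\Psi|^2$ and $\mu=\|1-\rho\|_{L^\infty}<\infty$. With norms taken in $y$,

$$
\mu^2\le\|1-\rho\|\,\|\rho_y\|\le2\sqrt{1+\mu}\,\|1-\rho\|\,\|\Psi_y\|\le 6K\varepsilon^3\sqrt{1+\mu}.
$$

We can therefore choose $\varepsilon_0$ so that, at all points and times,

$$
\tfrac12\le\rho\le\tfrac32 . \tag{1}
$$

**Energy.** Set

$$
j=\rho W,\qquad k=\rho W^2+\frac{\varepsilon^2}{2\rho}N_x^2 .
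$$

These are the rescaled current and kinetic energy density:

$$
J:=\operatorname{Im}(\overline\Psi\Psi_y)=\frac{\varepsilon^2}{6\sqrt2}\,j,
\qquad
|\Psi_y|^2=\rho\varphi_y^2+\frac{\rho_y^2}{4\rho}=\frac{\varepsilon^4}{72}\,k .
$$

Hence

$$
E(\Psi)=\frac{\varepsilon^3}{144}\int(N^2+k)\,dx . \tag{2}
$$

In particular, $\int(N^2+k)$ is constant in $\tau$, and $\|N(\tau)\|\le C$.

**Mass and momentum.** In the sense of distributions,

$$
\rho_t+2J_y=0,\qquad
J_t+\bigl(2|\Psi_y|^2+\tfrac12\rho^2-\tfrac12\rho_{yy}\bigr)_y=0. \tag{3}
$$

To verify this at finite energy, let $\psi$ and $f$ be the convolutions of $\Psi$ and $(\rho-1)\Psi$ with a space-time mollifier. They are smooth and satisfy $i\psi_t+\psi_{yy}=f$, so

$$
\begin{aligned}
\partial_t|\psi|^2+2\partial_y\operatorname{Im}(\bar\psi\psi_y)&=2\operatorname{Im}(\bar\psi f),\\
\partial_t\operatorname{Im}(\bar\psi\psi_y)+\partial_y\bigl(2|\psi_y|^2-\tfrac12\partial_y^2|\psi|^2\bigr)&=\operatorname{Re}(\bar f\psi_y-\bar\psi f_y).
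\end{aligned}
$$

As the mollifier concentrates, $\psi,\psi_y,f,f_y$ converge in $L^2_{\rm loc}(\mathbb R^2)$, so their pairwise products converge in $L^1_{\rm loc}$. The right-hand sides tend to $0$ and $-\rho\rho_y$. This proves (3).

In the slow variables, $\partial_y=\varepsilon\partial_x$ and $\partial_t=\sqrt2\,\varepsilon\,(\partial_x+\frac{\varepsilon^2}{4}\partial_\tau)$. The first law in (3) becomes

$$
\frac{\varepsilon^2}{4}N_\tau=(j-N)_x . \tag{4}
$$

The second, multiplied by $24\varepsilon^{-5}$, becomes

$$
j_\tau+\frac4{\varepsilon^2}(j-N)_x+\bigl(2N_{xx}+\tfrac13N^2+\tfrac23k\bigr)_x=0.
$$

Using (4) to replace the singular term, we obtain

$$
(N+j)_\tau+\bigl(2N_{xx}+\tfrac13N^2+\tfrac23k\bigr)_x=0. \tag{5}
$$

**Admissible test functions.** By (F1), we have $N,j\in C(\mathbb R;L^2)$ and $k\in C(\mathbb R;L^1)$. Since $L^1\subset H^{-1}$, equations (4) and (5) show that $N$ and $N+j$ belong to $C^1(\mathbb R;H^{-3})$. If $a$ is either of these two functions and $b\in C(\mathbb R;H^3)\cap C^1(\mathbb R;L^2)$, then

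$$
\frac{d}{d\tau}\int ab=\langle a_\tau,b\rangle_{H^{-3},H^3}+\int ab_\tau . \tag{6}
$$

Indeed, the increment of $\int ab$ from $\tau$ to $\sigma$ equals $\langle a(\sigma)-a(\tau),b(\tau)\rangle+\int a(\sigma)(b(\sigma)-b(\tau))$. Divide by $\sigma-\tau$ and let $\sigma\to\tau$.

## 3. Proof of Theorem 1

### Step 1. Smoothing the KdV solution

Let $S=(1-\varepsilon\partial_x^2)^{-1}$. Its symbol is $(1+\varepsilon\xi^2)^{-1}$, so

$$
\|Sf\|_{H^s}\le\|f\|_{H^s},\qquad
\|f-Sf\|_{H^s}\le\varepsilon\|f\|_{H^{s+2}},\qquad
\|Sf\|_{H^{s+2}}\le\varepsilon^{-1}\|f\|_{H^s}.
$$

Define

$$
v=Su,\qquad r=v_\tau+v_{xxx}+vv_x,\qquad g=v_{xx}-\tfrac16v^2 .
$$

Since $v\in C(\mathbb R;H^5)\cap C^1(\mathbb R;H^2)$, both $v$ and $g$ are admissible in (6).

By (F2), $\|u\|_{H^3}+\|uu_x\|_{H^2}\le C$. Also $v_\tau=-v_{xxx}-S(uu_x)$. Therefore

$$
\|v\|_{H^3}+\|v_\tau\|\le C,\qquad
\|v-u\|_{H^1}\le C\varepsilon,\qquad
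\|\partial_x^5v\|\le C\varepsilon^{-1}. \tag{7}
$$

In particular, $|v|+|v_x|\le C$ and $\|g\|\le C$. The equation for $v$ also gives

$$
r=\tfrac12(v^2-u^2)_x+(1-S)(uu_x),\qquad
g_\tau+\partial_x^5v=-\partial_x^2S(uu_x)-\tfrac13vv_\tau ,
$$

and hence

$$
\|r\|\le C\varepsilon,\qquad \|g_\tau+\partial_x^5v\|\le C. \tag{8}
$$

### Step 2. The modulated energy

Put

$$
n=N-v,\qquad
q=k-2jv+\rho v^2=\rho(W-v)^2+\frac{\varepsilon^2}{2\rho}N_x^2\ge0,
\qquad
\mathcal H=\int(n^2+q).
$$

By (1) and the bound $\|v-u\|\le C\varepsilon$,

$$
C^{-1}(d+\varepsilon)^2\le\mathcal H+\varepsilon^2\le C(d+\varepsilon)^2 . \tag{9}
$$

We shall differentiate a small perturbation of $\mathcal H$, namely

$$
F=\int(N^2+k)-2I+\frac{\varepsilon^2}{2}\int Ng,
\qquad\text{where}\quad I=\int(N+j-v)\,v . \tag{10}
$$

Since $\rho=1-\varepsilon^2N/6$, we have

$$
n^2+q=N^2+k-2(N+j-v)v-\frac{\varepsilon^2}{6}Nv^2.
$$

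Thus

$$
|F-\mathcal H|=\varepsilon^2\left|\int N\bigl(\tfrac16v^2+\tfrac12g\bigr)\right|\le C\varepsilon^2 . \tag{11}
$$

### Step 3. The identity

Testing (5) against $v$ gives

$$
I'=\int(N+j-2v)\,v_\tau+2\int Nv_{xxx}+\frac13\int(N^2+2k)\,v_x .
$$

Substitute $v_\tau=r-v_{xxx}-vv_x$ and use $\int vv_{xxx}=\int v^2v_x=0$:

$$
I'=\int(N+j-2v)\,r+\int(N-j)\,v_{xxx}+\frac13\int\bigl[N^2+2k-3(N+j)v\bigr]v_x .
$$

By the definitions of $n$ and $q$, the bracket is

$$
N^2+2k-3(N+j)v=n^2+2q-(N-j)v-3v^2+\frac{\varepsilon^2}{3}Nv^2 .
$$

Since $g_x=v_{xxx}-\frac13vv_x$ and $\int v^2v_x=0$, it follows that

$$
I'=\int(N+j-2v)\,r+\frac13\int(n^2+2q)\,v_x+\frac{\varepsilon^2}{9}\int Nv^2v_x+\int(N-j)\,g_x . \tag{12}
$$

The last term is linear in the error and has no small factor. We remove it with the mass law. Testing (4) against $g$ gives

$$
\frac{\varepsilon^2}{4}\frac{d}{d\tau}\int Ng=\int(N-j)\,g_x+\frac{\varepsilon^2}{4}\int Ng_\tau . \tag{13}
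$$

Now differentiate (10). Its first term is constant by (2), and the terms $\int(N-j)g_x$ from (12) and (13) cancel. We obtain

$$
\boxed{\;F'=-\frac23\int(n^2+2q)\,v_x-2\int(N+j-2v)\,r-\frac{2\varepsilon^2}{9}\int Nv^2v_x+\frac{\varepsilon^2}{2}\int Ng_\tau .\;} \tag{14}
$$

### Step 4. Gronwall's lemma

We bound the absolute values of the four terms of (14) in order.

1. Since $q\ge0$ and $|v_x|\le C$, the first is at most $C\mathcal H$.

2. We have $N+j-2v=n+\rho(W-v)-\frac{\varepsilon^2}{6}Nv$, so $\|N+j-2v\|\le C(\sqrt{\mathcal H}+\varepsilon^2)$. By (8), the second is at most $C\varepsilon(\sqrt{\mathcal H}+\varepsilon^2)$.

3. Since $\|N\|+\|v^2v_x\|\le C$, the third is at most $C\varepsilon^2$.

4. Since $\int v\,\partial_x^5v=0$, we can write
$$
\int Ng_\tau=\int N\,(g_\tau+\partial_x^5v)-\int n\,\partial_x^5v .
$$
By (7) and (8), the fourth is at most $C\varepsilon^2+C\varepsilon\sqrt{\mathcal H}$.

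Altogether, $|F'|\le C(\mathcal H+\varepsilon^2)$. Integrating and using (11), we get

$$
\mathcal H(\tau)+\varepsilon^2\le C\bigl(\mathcal H(0)+\varepsilon^2\bigr)+C\left|\int_0^\tau\bigl(\mathcal H(\sigma)+\varepsilon^2\bigr)\,d\sigma\right| .
$$

The function $\mathcal H$ is continuous, so Gronwall's lemma yields

$$
\mathcal H(\tau)+\varepsilon^2\le C\bigl(\mathcal H(0)+\varepsilon^2\bigr)e^{C|\tau|}\qquad\text{for all }\tau\in\mathbb R .
$$

By (9), this proves Theorem 1. ∎

## 4. Proof of Theorem A

We use only the bound $\|N^0\|_{H^3}+\|W^0\|_{H^3}\le K_0$. By Sobolev embedding, $\frac12\le\rho\le\frac32$ at time zero once $\varepsilon$ is small in terms of $K_0$. Formula (2), which holds for any nonvanishing function of finite energy, then gives $E(\Psi_0)\le K\varepsilon^3$ for some $K\ge K_0$ depending only on $K_0$.

Apply Theorem 1 once with $u=\mathcal N$ and once with $u=\mathcal M$. In both cases,

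$$
d(0)=\|N^0-W^0\|+\varepsilon\|N^0_x\|\le\|N^0-W^0\|+K_0\varepsilon .
$$

Adding the two estimates gives, for all $\tau\in\mathbb R$,

$$
\|\mathcal N(\tau)-N(\tau)\|+\|\mathcal M(\tau)-W(\tau)\|
\le K_1\bigl(\varepsilon+\|N^0-W^0\|_{L^2}\bigr)e^{K_1|\tau|},
$$

where $\varepsilon_0$ and $K_1$ depend only on $K_0$. Since $\|\cdot\|_{L^2}\le\|\cdot\|_{H^3}$, Theorem A follows. ∎
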